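\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\MD}{\ensuremath{\mathrm{MD}}}
\newcommand{\VD}{\ensuremath{\mathrm{VD}}}
\newcommand{\CP}{\ensuremath{\mathrm{CP}}}
\newcommand{\CT}{\ensuremath{\mathrm{CT}}}
\newcommand{\EP}{\ensuremath{\mathrm{EP}}}
\newcommand{\EHR}{\ensuremath{\mathrm{EHR}}}
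\newcommand{\CHR}{\ensuremath{\mathrm{CHR}}}
\DeclareMathOperator*{\essosc}{ess\,osc}

\begin{document}
\title[Stability of H\"older regularity]{Stability of H\"older regularity without exit time estimates or volume doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider regular symmetric Dirichlet forms with diffusion and jump parts on a metric doubling space, with an arbitrary reference measure. Under a capacitary bound on long jumps, which is void for diffusions, we prove that H\"older regularity of harmonic functions outside a set of very small capacity is equivalent to a Poincar\'e inequality for capacities. It is therefore stable under bounded perturbations. No exit time estimate, Sobolev inequality or Harnack inequality is involved. Under a mild non-degeneracy condition, we deduce that H\"older regularity for one diffusion implies H\"older continuity for all comparable ones. We also obtain the De Giorgi--Nash theorem for degenerate elliptic equations whose weight satisfies a Poincar\'e inequality but need not be doubling.
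\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of De Giorgi and Nash says that H\"older continuity of harmonic functions on $\R^d$ survives a bounded measurable change of coefficients. Much of the analysis of Dirichlet forms aims to explain this by characterizing regularity through inequalities that are visibly stable. See \cite{BB,Gr,Sa} for local forms, and \cite{CKW2,CKW1,HY,Li} for forms with jumps. Cho and Kim \cite[Theorem 2.14]{CK} treated jump measures that may blow up. Under volume doubling, reverse doubling and a weighted tail condition, they proved
\begin{equation}\label{e:CK}
\EHR+\mathrm E(\phi)\ \Longleftrightarrow\ \mathrm{CS}^\Theta(\phi)+\mathrm{PI}(\phi).
\end{equation}
Here \EHR\ is elliptic H\"older regularity, $\mathrm E(\phi)$ is a two-sided estimate of mean exit times by a scale function $\phi$, and the right side consists of a cutoff Sobolev inequality and a Poincar\'e inequality. Recently, the cutoff Sobolev inequality has been derived from capacity bounds for diffusions \cite{EB} and for stable-like processes \cite{Mu}.

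In all of these characterizations, H\"older regularity comes together with volume doubling and an exit time estimate. Yet harmonic functions do not depend on the reference measure. In this paper, we remove both conditions.

For the elliptic Harnack inequality, the corresponding step was taken by Barlow and Murugan \cite{BM}; see also \cite{BCM,Bas}. They construct a doubling measure for which exit time estimates do hold. This rests on the comparability of the capacities of neighboring balls, which follows from the Harnack inequality. H\"older regularity is a weaker property (cf. \cite{Ba}), and it gives no such comparison.

\begin{example}\label{x:intro}
Let $\sE(f,f)=\int_\R f'(x)^2e^x\,dx$. The harmonic functions are $a+be^{-x}$. Their oscillations on $B(x,r)$ and $B(x,R)$ have ratio $\sinh r/\sinh R\le r/R$, so \EHR\ holds. The Harnack inequality fails at large scales, and the capacities of adjacent balls of radius $r$ differ by a factor exponential in $r$.

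On $\R^d$, consider the equation $\operatorname{div}(\mathbf a\nabla u)=0$, where $\mathbf a$ is measurable and comparable to $\omega I$ for a weight $\omega$. The classical theory \cite{FKS} needs a scale invariant weighted Sobolev inequality, and such an inequality forces $\omega$ to be doubling \cite{KMR}. The weighted Poincar\'e inequality is much less restrictive. It holds for every product of unimodal functions of the coordinates, however irregular their growth (Example \ref{x:unimodal}).
\end{example}

Our main result, Theorem \ref{t:main}, identifies a stable form of H\"older regularity. It asks for the usual oscillation estimate on $B(x,r)$ outside a set whose capacity is $O((r/R)^m)$ times the energy on $B(x,R)$, for every $m$. We show that this is equivalent to a single Poincar\'e-type inequality \CP, which involves neither the values of the reference measure nor a scale function. Theorem \ref{t:point} removes the exceptional set when small balls have polynomially large measure. Three consequences follow.
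\begin{itemize}
\item If a diffusion on a volume doubling space satisfies \EHR, and its balls have positive Dirichlet eigenvalue, then the bounded harmonic functions of every comparable diffusion are H\"older continuous. The same holds with jumps, under a bound on the probability of leaving a ball by a long jump (Corollary \ref{c:DGN}).
\item If $\omega,1/\omega\in L^1_{\rm loc}$, then the weighted Poincar\'e inequality alone implies that bounded solutions in Example \ref{x:intro} are H\"older continuous (Theorem \ref{t:weight}).
\item On a metric doubling graph with \EHR, every uniformly elliptic random walk has the Liouville property (Theorem \ref{t:graph}). In general the Liouville property is unstable \cite{Ly}, even under polynomial growth \cite{Be}.
\end{itemize}

The iterations of De Giorgi and Moser gain a power from a Sobolev inequality, and we have none. Instead we follow the energy of $u$ above a level $t$ through a sequence of concentric balls. Condition \CP\ assigns to $u$ a median in each ball. By metric doubling, a fine cover of one ball produces a bounded number of medians. We show that the energy above a level changes by a large factor from one scale to the next, unless the level is close to one of these medians. A level that is held back in this way forces higher levels to carry comparable energy. A counting argument in the plane of scales and levels then shows that boundedly many medians per scale cannot hold back all levels.

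Some ingredients come from earlier work. Inequalities between capacities of level sets and energy go back to Maz'ya \cite{Ma}. Our reading of \CP\ is close to the Poincar\'e form of the cutoff Sobolev inequality in \cite{An,EB}. Building a test function from many small balls is in the spirit of the Whitney blending of \cite{EB,Mu}, and the choice of a good shell is De Giorgi's slicing argument.

Section \ref{s:setup} gives the setup and the main results. Section \ref{s:prelim} introduces medians and proves the easy implications. Section \ref{s:cacc} proves a Caccioppoli-type inequality between medians, and Section \ref{s:decay} contains the counting argument. The main results are proved in Section \ref{s:proof} and applied in Section \ref{s:ex}.

\medskip
\textit{Notations:} We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. If $B=B(x,r)$, then $\kappa B:=B(x,\kappa r)$. The Lebesgue measure of $F\subset\R$ is $|F|$, and $\|u\|_\infty:=\sup|u|$. For a function $f$ we put $\Delta f(y,z):=f(y)-f(z)$. The constant $C$ may change from line to line.

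\section{Setup and main results}\label{s:setup}

\subsection{Basic setup}
Let $(M,d)$ be a separable metric space whose balls are relatively compact. Let $\mu$ be a Radon measure with full support, and put $V(x,r):=\mu(B(x,r))$. Fix $R_0\in(0,\infty]$.

\begin{defn}
We say that \emph{metric doubling} \MD\ holds if there are $C,d_1>0$ such that, for $0<r\le R$, every $r$-separated subset of a ball of radius $R$ has at most $C(R/r)^{d_1}$ points. We say that \emph{volume doubling} \VD\ holds if there are $C,d_2>0$ such that $V(x,R)\le C(R/r)^{d_2}V(x,r)$ for all $x\in M$ and $0<r\le R$.
\end{defn}

Recall that \VD\ implies \MD. Let $(\sE,\sF)$ be a regular symmetric Dirichlet form on $L^2(M;\mu)$ without killing; see \cite{CF,FOT}. Let $J$ be its jump measure and $\Gamma$ the energy measure of its strongly local part. They are normalized so that $\sE=\sE_M$, where for open $D$
\[
\sE_D(f,g):=\Gamma(f,g)(D)+\int_{D\times D}\Delta f\,\Delta g\,dJ,\qquad \sE_D(f):=\sE_D(f,f).
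\]
These forms extend to $\sF':=\sF+\R$. We always use quasi-continuous versions. Let $\sF^D$ be the closure of $\sF\cap C_c(D)$ in $\sF$, and put $J_D(dy):=\mathbf 1_D(y)J(dy,D^c)$. For a Borel set $F\subset D$, define
\begin{align*}
\Cp(F,D)&:=\inf\{\sE(w):w\in\sF^D,\ w\ge1\ \mu\text{-a.e. on }F\},\\
\lambda_1(D)&:=\inf\{\sE(w):w\in\sF^D,\ \|w\|_{L^2(\mu)}=1\}.
\end{align*}
A bounded Borel function $u$ on $M$ is \emph{harmonic} in $D$ if it is locally in $\sF$ on $D$ and $\sE(u,w)=0$ for all $w\in\sF\cap C_c(D)$.

A second such form $(\tilde\sE,\sF)$ is \emph{comparable} to $\sE$ if, for some $\Lambda\ge1$,
\[
\Lambda^{-1}J\le\tilde J\le\Lambda J\quad\text{and}\quad\Lambda^{-1}\Gamma(f,f)\le\tilde\Gamma(f,f)\le\Lambda\Gamma(f,f)\quad\text{for all }f\in\sF.
\]
For strongly local forms, this is the same as $\Lambda^{-1}\sE\le\tilde\sE\le\Lambda\sE$; see \cite{Mo}. A property is \emph{stable} if it passes to comparable forms.

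\subsection{Capacitary inequalities}

\begin{defn}
(i) We say that the \emph{capacitary tail condition} \CT\ holds if there are $C_T>0$ and $\gamma\in(0,1]$ such that, for all $x\in M$, $0<2r\le R<R_0$ and $w\in\sF^{B(x,r)}$,
\[
\int w^2\,dJ_{B(x,R)}\le C_T(r/R)^\gamma\sE(w).
\]
(ii) We say that the \emph{capacitary Poincar\'e inequality} \CP\ holds if there are $C_P>0$ and $A\ge2$ such that, for every ball $B$ of radius less than $R_0/A$ and every $f\in\sF'$ with $0\le f\le1$,
\[
\Cp(B\cap\{f=0\},AB)\wedge\Cp(B\cap\{f=1\},AB)\le C_P\,\sE_{AB}(f).
\]
\end{defn}

Both conditions are clearly stable, and \CT\ is void when $J=0$. We call the constants in \MD, \CT\ and \CP\ \emph{structural}.

\subsection{H\"older regularity}

\begin{defn}
(i) We say that \EHR\ holds if there are $C,\theta>0$ such that, for all $x\in M$, $0<r\le R<R_0$ and all $u$ harmonic in $B(x,R)$,
\[
\essosc_{B(x,r)}u\le C(r/R)^\theta\|u\|_\infty.
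\]
(ii) We say that \EP\ holds if there are $C>0$ and $\gamma\in(0,1]$ with the following property. For all $x\in M$ and $0<2r\le R<R_0$, there is $v\in\sF^{B(x,r)}$ such that $0\le v\le C(r/R)^\gamma$ and
\begin{equation}\label{e:EP}
\sE(v,w)=2\int w\,dJ_{B(x,R)}\quad\text{for all bounded }w\in\sF^{B(x,r)}.
\end{equation}
\end{defn}

By the L\'evy system formula, \eqref{e:EP} is the equation for the probability that the process leaves $B(x,r)$ by a jump into $B(x,R)^c$. So \EP\ says that this probability is small; compare \cite[Proposition 12.2]{CK}. It is void when $J=0$.

As is usual for non-local equations, we treat the jumps that leave a ball as a source term. Let $\sH(x,R)$ be the set of all $u\in\sF'$ with $|u|\le1$ such that
\begin{equation}\label{e:H}
|\sE_{B(x,R)}(u,w)|\le4\int|w|\,dJ_{B(x,R)}\quad\text{for all }w\in\sF^{B(x,R/2)}.
\end{equation}
When $J=0$, this says that $u$ is harmonic in $B(x,R/2)$.

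\begin{defn}
We say that \emph{capacitary H\"older regularity} \CHR\ holds if, for every $m>0$, there are $C,\theta>0$ with the following property. For all $x\in M$, $0<r\le R<R_0$ and $u\in\sH(x,R)$, there is $a\in\R$ such that
\begin{equation}\label{e:CHR}
\Cp\big(B(x,r)\cap\{|u-a|>C(r/R)^\theta\},B(x,R)\big)\le C(r/R)^m\,\sE_{B(x,R)}(u).
\end{equation}
\end{defn}

\subsection{Main results}

\begin{thm}\label{t:main}
Suppose that \MD\ holds. Then
\[
\EHR+\EP\ \Longrightarrow\ \CHR+\CT\ \Longleftrightarrow\ \CP+\CT.
\]
In particular, $\CHR+\CT$ is stable. For strongly local forms, \CHR\ is equivalent to \CP\ and is stable.
\end{thm}

All implications are quantitative. In particular, under $\CP+\CT$ the constants in \eqref{e:CHR} depend only on $m$ and the structural constants.

\begin{thm}\label{t:point}
Suppose that \MD, \CT\ and \CP\ hold, and let $d_0,\eps>0$. There are $c,C,\theta>0$, depending only on $d_0$, $\eps$ and the structural constants, such that the following holds. Let $B$ be a ball of radius $R<R_0$ with $\lambda_1(B)>0$, and let $K\ge1$ satisfy
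\begin{equation}\label{e:mass}
\lambda_1(B)\,V(y,r)\ge K^{-1}(r/R)^{d_0}\Cp(\tfrac12B,B)\quad\text{for all }y\in\tfrac12B,\ 0<r\le R.
\end{equation}
Then every $u$ harmonic in $B$ has a continuous version on $\frac14B$, and
\begin{equation}\label{e:point}
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}R\Big)^\theta\|u\|_\infty\quad\text{for all }x,y\in\tfrac14B\text{ with }d(x,y)\le cK^{-\eps}R.
\end{equation}
\end{thm}

\begin{cor}\label{c:DGN}
Suppose that \VD, \EHR\ and \EP\ hold for $\sE$, and let $\tilde\sE$ be comparable to $\sE$. Let $B$ be a ball of radius less than $R_0$ with $\lambda_1(B)>0$. Then every function that is $\tilde\sE$-harmonic in $B$ is H\"older continuous on $\frac14B$. The exponent depends only on $\Lambda$ and the constants in the three hypotheses. If the ratio
\[
K(B):=\frac{\Cp(\frac12B,B)}{\lambda_1(B)\mu(B)}
\]
is bounded over all balls of radius less than $R_0$, then $\tilde\sE$ satisfies \EHR.
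\end{cor}

\begin{remark}
(i) The estimate $\mathrm E(\phi)$ in \eqref{e:CK} bounds $K(B)$ for radii up to a fixed fraction of $R_0$; see \cite[Sections 3 and 8]{CK}. For H\"older continuity, Corollary \ref{c:DGN} replaces it by the qualitative condition $\lambda_1(B)>0$.

(ii) What we prove to be stable at all scales is \eqref{e:CHR}. The pointwise estimate \eqref{e:point} is asserted only below the scale $cK^{-\eps}R$. We treat bounded harmonic functions only, and not caloric ones.

(iii) Condition \EP\ cannot be dropped from Corollary \ref{c:DGN}; see Example \ref{x:poisson}.
\end{remark}

\section{Preliminary results}\label{s:prelim}

We use the following standard facts from \cite{CF,FOT}. If $w\in\sF^D$, then $w=0$ quasi-everywhere (q.e.) on $D^c$, and $\Gamma(w,w)(D^c)=0$. Sets of zero capacity are not charged by $\Gamma(f,f)$, nor by $J$ in either variable. Quasi-continuous functions that agree a.e.\ on an open set agree q.e.\ there. Finally, $\sE(f\vee g)\le\sE(f)+\sE(g)$, so $\Cp(\cdot,D)$ is subadditive.

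If $D$ is a ball, a uniformly bounded sequence in $\sF^D$ with bounded energy has a weakly convergent subsequence. Hence a finite infimum in the definition of $\Cp(F,D)$ is attained, by a function with values in $[0,1]$.

Let $D\subset D'$ be open, and let $w\in\sF$ be supported in a compact subset of $D$. For bounded $u\in\sF'$,
\begin{equation}\label{e:split}
\sE_{D'}(u,w)=\sE_D(u,w)+2\int_{D\times(D'\setminus D)}w(y)(u(y)-u(z))\,J(dy,dz).
\end{equation}
The measure $J_D$ is finite on compact subsets of $D$. It follows from \eqref{e:split} that $\sH(x,R)\subset\sH(x,R')$ for $R'\le R$. The same identity with $D'=M$ applies to harmonic functions. Thus, under \CT, a function with $|u|\le1$ that is harmonic near the closure of $B(x,R)$ agrees on $B(x,R)$ with an element of $\sH(x,R)$.

\subsection{Level measures and medians}
Let $u\in\sF'$ be bounded. For open $D$, define a measure on $\R$ by
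\[
\nu_D(I):=\Gamma(u,u)(D\cap u^{-1}(I))+\int_{D\times D}|\Delta u|\,\big|I\cap[u(y)\wedge u(z),u(y)\vee u(z)]\big|\,J(dy,dz).
\]
It increases with $D$ and has total mass $\sE_D(u)$. It has no atoms, by \cite[Theorem 4.3.8]{CF}. For a continuous piecewise linear function $\phi$, the chain rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:nu}
\sE_D(u,\phi(u))=\int\phi'\,d\nu_D,\qquad\sE_D(\phi(u))\le\int(\phi')^2\,d\nu_D.
\end{equation}

We need two pointwise inequalities. If $h\ge0$ vanishes on $\{u\le b\}$, then
\begin{equation}\label{e:pt1}
\Delta u\,\Delta h\ge-|\Delta(u-b)_+|\,|\Delta h|.
\end{equation}
Suppose moreover that $h=\phi(u)w^2$, where $0\le w\le1$ and $\phi$ is non-decreasing, with values in $[0,\beta]$ and $\phi(b)=0$. Then
\begin{equation}\label{e:pt2}
\Delta u\,\Delta h\ge-2\beta\,|\Delta(u-b)_+|\,|\Delta w|.
\end{equation}
Indeed, let $u(y)\ge u(z)$. If $u(z)\le b$, the left sides are non-negative. Otherwise $\Delta u=\Delta(u-b)_+$, and for \eqref{e:pt2} we use $\Delta h\ge\phi(u(z))\Delta(w^2)$. The analogues for $\Gamma$ follow from the chain and Leibniz rules.

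\begin{lem}\label{l:median}
Suppose that \CP\ holds. Let $B$ be a ball of radius less than $R_0/A$, and let $u\in\sF'$ be bounded. There is $\mathfrak m\in[\inf u,\sup u]$ with the following property. If $\chi:\R\to[0,1]$ is Lipschitz and vanishes on a half-line containing $\mathfrak m$ in its interior, then there is $w\in\sF^{AB}$ with
\[
0\le w\le1,\qquad w=1\text{ a.e. on }B\cap\{\chi(u)=1\},\qquad\sE(w)\le2C_P\,\sE_{AB}(\chi(u)).
\]
\end{lem}

We call any such $\mathfrak m$ a \emph{median} of $u$ in $B$. Medians are respected by affine changes of $u$.

\begin{proof}
All capacities are relative to $AB$. Put $\kappa:=\Cp(B)<\infty$. If $\kappa=0$, any $\mathfrak m$ works. Otherwise let
\[
\mathfrak m:=\sup\{t:\Cp(B\cap\{u\ge t\})\ge\kappa/2\}.
\]
Then $\Cp(B\cap\{u\ge t\})\ge\kappa/2$ for $t<\mathfrak m$. By subadditivity, $\Cp(B\cap\{u\le t\})\ge\kappa/2$ for $t>\mathfrak m$. Therefore
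\[
\Cp(B\cap\{\chi(u)=0\})\ge\kappa/2\ge\tfrac12\Cp(B\cap\{\chi(u)=1\}),
\]
and \CP\ applied to $\chi(u)$ gives the result.
\end{proof}

\subsection{Two implications}

\begin{lem}\label{l:EHR}
$\EHR+\EP$ implies $\CHR+\CT$.
\end{lem}

\begin{proof}
Let $v$ be as in \EP, and put $\eta:=C(r/R)^\gamma$, so that $v\le\eta$. For bounded $w\in\sF^{B(x,r)}$, Picone's inequality and \eqref{e:EP} give
\[
\sE(w)\ge\sE\Big(v,\frac{w^2}{v+\eta}\Big)\ge\frac1\eta\int w^2\,dJ_{B(x,R)}.
\]
By truncation, \CT\ follows. In particular, \eqref{e:EP} extends to all $w\in\sF^{B(x,r)}$.

Now let $u\in\sH(x,R)$. We may assume that $r\le R/4$. Put $D:=B(x,\sqrt{rR})$, and let $v$ be given by \EP\ for $D$ and $B(x,R)$. Put $g:=u\mathbf 1_{B(x,R)}$. For $w\in\sF^D$, \eqref{e:H} gives
\[
|\sE(g,w)|=\Big|\sE_{B(x,R)}(u,w)+2\int uw\,dJ_{B(x,R)}\Big|\le3\,\sE(v,|w|).
\]
We minimize $I(w):=\sE(w)-2\sE(g,w)$ over $\sF^D$. With $p:=(w-3v)_+$, the Markov property gives $\sE(w\wedge3v,p)\ge3\sE(v,p)\ge\sE(g,p)$. Hence $I(w\wedge3v)\le I(w)$, and likewise $I(w\vee(-3v))\le I(w)$. So there is a minimizer $w$ with $|w|\le3v\le C(r/R)^{\gamma/2}$.

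The function $g-w$ is bounded by $C$ and harmonic in $D$. By \EHR, the oscillation of $u$ on $B(x,r)$ is at most $C(r/R)^{(\theta\wedge\gamma)/2}$. Thus \eqref{e:CHR} holds with an exceptional set of measure zero.
\end{proof}

\begin{lem}\label{l:CP}
$\CHR+\CT$ implies \CP.
\end{lem}

\begin{proof}
Choose $A_1\ge2$ with $4C_TA_1^{-\gamma}\le1$. Choose $A_2\ge2$ with $C(2A_2)^{-\theta}\le1/6$, where $C,\theta$ are given by \CHR\ for $m=1$. Put $A:=A_1A_2$, and let $B=B(x,r)$ with $Ar<R_0$. By \eqref{e:split} and \CT,
\[
\sE(w)\le2\sE_{AB}(w)\quad\text{for all }w\in\sF^{A_2B}.
\]

Let $f\in\sF'$ with $0\le f\le1$. By truncation and weak compactness, $\sE_{AB}(f-w)$ has a minimizer $w\in\sF^{A_2B}$ such that $h:=f-w$ takes values in $[0,1]$. Then $\sE_{AB}(h,\cdot)=0$ on $\sF^{A_2B}$. Hence $\sE_{AB}(h)+\sE_{AB}(w)=\sE_{AB}(f)$, and $h\in\sH(x,2A_2r)$ by \eqref{e:split}.

By \CHR, there is $a$ such that $F:=B\cap\{|h-a|>1/6\}$ satisfies $\Cp(F,AB)\le C\sE_{AB}(f)$. If $a\le1/2$, then $w\ge1/3$ on $(B\cap\{f=1\})\setminus F$. If $a>1/2$, then $-w\ge1/3$ on $(B\cap\{f=0\})\setminus F$. So one of the two capacities in \CP\ is at most $\Cp(F,AB)+9\sE(w)\le C\sE_{AB}(f)$.
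\end{proof}

\section{A Caccioppoli-type inequality between medians}\label{s:cacc}

In this section and the next, we assume \MD, \CT\ and \CP. We fix balls $B_i=B(x,r_i)$, $0\le i\le n$, with $r_{i+1}\ge2Ar_i$ and $Ar_n<R_0$. We also fix $u\in\sF'$ such that
\begin{equation}\label{e:standing}
u+a\in\sH(x,r_n)\text{ for some }|a|\le1,\qquad u\text{ has a median }\le0\text{ in each }B_i.
\end{equation}
Put $\nu_i:=\nu_{B_i}$ and $E_i(t):=\nu_i((t,\infty))$. Then $E_i(t)$ is continuous and non-increasing in $t$, non-decreasing in $i$, and zero for $t\ge2$.

The next proposition considers an interval of levels $(t,t+s)$ above which there is little energy. If there is no median in the interval, except possibly near its top, then the energy drops by a large factor within three scales.

\begin{prop}\label{p:key}
There is a structural constant $C_0$ such that the following holds. Let $\delta\in(0,1/6]$ and $\sigma\in(0,1/2)$, and let $k_0\ge3$ be an integer with $2^{-\gamma k_0/2}\le\delta$. Put $\tau_k:=1$ for $k\le k_0$ and $\tau_k:=2^{\gamma k/2}$ for $k>k_0$. There are an integer $N$, depending only on $\delta$, $\sigma$ and the structural constants, and sets $\sM_i\subset\R$, $0\le i\le n-k_0$, each with at most $N$ points, with the following property. If $t\ge0$ and $s\ge2^{-\gamma(n-i)/2}$ satisfy
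\begin{gather}
(t,t+(1-\delta)s)\cap\sM_i=\emptyset,\label{e:free}\\
E_{i+k}(t+\tau_ks)\le\delta^2E_{i+3}(t)\quad\text{for }1\le k\le n-i,\label{e:top}
\end{gather}
then
\[
E_i(t+\sigma s)\le C_0\sqrt\delta\,E_{i+3}(t).
\]
\end{prop}

\begin{proof}
Put $r:=r_i$. Let $H$ be an integer, $\rho':=r/(4H)$ and $0<\rho\le\rho'/(4A)$. The numbers $H$ and $\rho/r$ will be chosen at the end, in terms of $\delta$ and $\sigma$. Let $Z$ be a maximal $\rho$-separated subset of $2B_i$, and let $\sM_i$ consist of one median of $u$ in each ball $B(z,\rho)$, $z\in Z$. By \MD, $\#Z\le C(r/\rho)^{d_1}$.

Replace $u$ by $(u-t)/s$. Then we may take $(t,s)=(0,1)$ in \eqref{e:free}, \eqref{e:top} and the conclusion, and the constant $4$ in \eqref{e:H} becomes $4/s$. The medians in the balls $B_j$ remain non-positive. Write $E:=E_{i+3}(0)$. Below, $C$ is structural, while $C_1$ may also depend on $\delta$ and $\sigma$.

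\smallskip
\emph{Step 1: long jumps.} Let $j\in\{i,i+1,i+2\}$ and $0\le b\le1$. Suppose that $h\in\sF^{AB_j}$ vanishes on $\{u\le b\}$ and that $0\le h\le\beta w^2$, where $0\le w\le1$ and
\begin{equation}\label{e:W}
\int w^2\,dJ_{B_{j+k}}\le2^{-\gamma k}W\quad\text{for }1\le k\le n-j.
\end{equation}
We claim that
\begin{equation}\label{e:tail}
\sE_{B_{j+1}}(u,h)\le C\beta\big((1-b+\delta)W+\delta\sqrt{WE}\big).
\end{equation}
By \eqref{e:H} and \eqref{e:split}, the left side is at most
\[
\frac4s\int h\,dJ_{B_n}+2\sum_{k=1}^{n-j-1}\int_{B_{j+1}\times(B_{j+k+1}\setminus B_{j+k})}h(y)(u(z)-u(y))\,J(dy,dz).
\]
The first term is at most $C\beta2^{-\gamma(n-i)/2}W\le C\beta\delta W$.

In the $k$-th summand, put $\tau:=\tau_{j+k+1-i}$. If $h(y)>0$, then $u(y)>b$, and so
\[
u(z)-u(y)\le\tau-b+|\Delta(u-\tau)_+|.
\]
By \eqref{e:nu} and \eqref{e:top}, $\sE_{B_{j+k+1}}((u-\tau)_+)\le\delta^2E$. By the Cauchy--Schwarz inequality, the $k$-th summand is therefore at most
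\[
\beta(\tau-b)2^{-\gamma k}W+\beta\delta(2^{-\gamma k}WE)^{1/2}.
\]
Here $\tau-b\le1-b+\mathbf 1_{\{k+3>k_0\}}2^{\gamma(k+3)/2}$. Summing over $k$ and using $2^{-\gamma k_0/2}\le\delta$, we obtain \eqref{e:tail}.

\smallskip
\emph{Step 2: levels near the top.} Put $b:=1-3\delta\ge1/2$. We show that
\begin{equation}\label{e:flux}
E_{i+2}(b)\le C\delta E\qquad\text{and}\qquad\nu_{i+1}((b,1))\le C\delta^{3/2}E.
\end{equation}
Let $j\in\{i+1,i+2\}$. Apply Lemma \ref{l:median} in $B_j$ with $\chi(\xi)=(4\xi-1)_+\wedge1$. It gives $w\in\sF^{AB_j}$ with $w=1$ a.e.\ on $B_j\cap\{u\ge b\}$ and $\sE(w)\le CE$. By \CT, \eqref{e:W} holds with $W=CE$.

Put $f:=(u-b)_+\wedge3\delta$ and $h:=fw^2$. Then $h=f$ on $B_j$, and $\sE_{B_j}(u,f)=\nu_j((b,1))$. We use \eqref{e:pt2} for the rest of $\sE_{B_{j+1}}(u,h)$, and then \eqref{e:tail} with $\beta=3\delta$. This gives
\[
\nu_j((b,1))\le C\delta\big(E\,E_{j+1}(b)\big)^{1/2}+C\delta^2E.
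\]
Take $j=i+2$. Since $E_{i+3}(b)\le E$ and $E_{i+2}(1)\le\delta^2E$, we get the first inequality in \eqref{e:flux}. Inserting it in the case $j=i+1$ gives the second.

\smallskip
\emph{Step 3: levels between the medians.} Let $\phi$ be the tent function that vanishes outside $[\sigma,b+\delta]$, has slope $1$ on $[\sigma,b]$ and is linear on $[b,b+\delta]$. Put $f:=\phi(u)$. Then $0\le\phi\le1$ and $\phi'\ge-1/\delta$. For any ball $U$ with $B_i\subset U\subset B_{i+1}$, \eqref{e:nu} and \eqref{e:flux} give
\begin{equation}\label{e:lower}
\sE_U(u,f)\ge E_i(\sigma)-E_{i+2}(b)-\delta^{-1}\nu_{i+1}((b,1))\ge E_i(\sigma)-C\sqrt\delta\,E.
\end{equation}
It remains to find such a ball with $\sE_U(u,f)\le\sqrt\delta\,E$.

Let $\chi$ equal $1$ on $[\sigma,1-2\delta]$, vanish outside $[\sigma/2,1-3\delta/2]$, and be linear on the two remaining intervals. By \eqref{e:free}, Lemma \ref{l:median} applies to $\chi$ in each $B(z,\rho)$, $z\in Z$. It gives $w_z\in\sF^{B(z,A\rho)}$ with $w_z=1$ a.e.\ on $B(z,\rho)\cap\{f>0\}$. The balls $B(z,A\rho)$ lie in $B_{i+1}$ and have bounded overlap by \MD. Hence
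\begin{equation}\label{e:sum}
\sum_{z\in Z}\sE(w_z)\le C\sE_{B_{i+1}}(\chi(u))\le C_1E.
\end{equation}

For $1\le l\le H$, put $R_l:=r+(4l-2)\rho'$ and $\Sigma_l:=\{y:|d(x,y)-R_l|<2\rho'\}$. These shells are disjoint and lie in $2B_i$. So we can fix $l$ with $\sE_{\Sigma_l}(u_+)\le E/H$. Define
\[
U:=B(x,R_l),\qquad w:=\max\{w_z:B(z,\rho)\cap U\ne\emptyset\},\qquad h:=fw^2.
\]
Then $h=f$ on $U$, and $h\in\sF^{B(x,R_l+\rho'/2)}$. By \eqref{e:nu} and \eqref{e:sum},
\[
\sE_{B_{i+1}}(h)\le2\sE_{B_{i+1}}(f)+8\sE(w)\le C_1E.
\]

Consider the difference $\sE_{B_{i+1}}(u,h)-\sE_U(u,f)$. Its strongly local part is carried by $\Sigma_l$. A pair of points that contributes to its jump part either lies in $\Sigma_l\times\Sigma_l$ or has distance at least $\rho'$. For the latter pairs, \CT\ and \eqref{e:sum} give
\[
\int_{\{d\ge\rho'\}}|\Delta h|^2\,dJ\le2\sum_{z\in Z}\int w_z^2\,dJ_{B(z,\rho'/2)}\le C_1(\rho/\rho')^\gamma E.
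\]
By \eqref{e:pt1} with $b=0$ and the Cauchy--Schwarz inequality, it follows that
\[
\sE_U(u,f)\le\sE_{B_{i+1}}(u,h)+C_1\big(H^{-1/2}+(\rho/\rho')^{\gamma/2}\big)E.
\]

Finally, $B(z,r_{i+k}/2)\subset B_{i+k}$ for $z\in Z$ and $k\ge1$. So \CT\ and \eqref{e:sum} give \eqref{e:W} for $j=i$, with $W=C_1(\rho/r)^\gamma E$. By \eqref{e:tail} with $b=0$ and $\beta=1$,
\[
\sE_{B_{i+1}}(u,h)\le C_1(\rho/r)^{\gamma/2}E.
\]
Choose first $H$ large and then $\rho/r$ small. We obtain $\sE_U(u,f)\le\sqrt\delta\,E$, and \eqref{e:lower} completes the proof.
\end{proof}

\section{Decay of energy above a level}\label{s:decay}

The goal of this section is the following estimate. The point is that the rate $\lambda$ can be prescribed.

\begin{prop}\label{p:decay}
For every integer $\lambda\ge1$ there are $q,C>0$, depending only on $\lambda$ and the structural constants, such that
\[
E_i(t)\le Ct^{-q}\,2^{-\lambda(n-i)}E_n(0)\quad\text{for all }0\le i\le n\text{ and }t>0.
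\]
\end{prop}

We fix the constants in the following order.
\begin{enumerate}
\item Put $L:=400\lambda$. Choose $\delta\le1/6$ with $C_0\sqrt\delta<2^{-3L-1}$. Put $Q:=\lceil2\log_2(1/\delta)\rceil$ and $l_k:=Lk+Q+1$.
\item Choose $k_0\ge3$ such that $2^{-\gamma k_0/2}\le\delta$ and $128\,l_k^3\le2^{\gamma k/2}$ for all $k>k_0$. Put $\sigma:=1/(128\,l_{k_0}^3)$. Let $N$ and $\sM_i$ be given by Proposition \ref{p:key}.
\item Put $\xi:=\delta/8$, $\eta:=\xi^{2N+1}$ and $s_m:=(1+\eta)^m/(8N+4)$. Choose an integer $\kappa\ge1$ with $s_\kappa\ge2$.
\item For an integer $S$, put $T:=2\cdot4^\kappa S$ and $q:=3\lambda T$. Take $S\ge Q+k_0$ so large that $\eta s_0\ge1/S$, $q\gamma\ge8\lambda$, and
\begin{equation}\label{e:S}
2^{\gamma S/4}\ge192\lambda TS,\qquad q\gamma k/4\ge\lambda(T+k)+T+Q\quad\text{for all }k>S.
\end{equation}
\end{enumerate}

We may assume that $E_n(0)>0$. Let $(i_*,t_*)$ maximize $t^q2^{-\lambda i}E_i(t)$ over $0\le i\le n$ and $t>0$. Then $t_*\le2$. If $n-i_*<3T$, or if $t_*<2^{-\gamma(n-i_*)/8}$, then the maximum is at most $C2^{-\lambda n}E_n(0)$, which proves Proposition \ref{p:decay}. We shall show that the remaining case is impossible.

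Discard the first $i_*$ balls and renumber. Thus we assume that
\begin{equation}\label{e:case}
i_*=0,\qquad n\ge3T,\qquad t_*\ge2^{-\gamma n/8}.
\end{equation}
From now on we measure levels, including the points of $\sM_j$, in units of $t_*$. Put
\[
\psi_j(t):=\log_2\frac{E_j(t_*t)}{E_0(t_*)}.
\]
This function is non-decreasing in $j$ and non-increasing in $t$. By maximality,
\begin{equation}\label{e:env}
\psi_0(1)=0,\qquad\psi_j(t)\le\lambda j-q\log_2t\quad\text{for all }0\le j\le n,\ t>0.
\end{equation}
In particular, $\psi_j(t)\le4\lambda T$ for $j\le T$ and $t\ge1/2$. We say that a level $t$ is \emph{slow at $j$} if
\[
\psi_{j+k}(t)\le\psi_j(t)+Lk\quad\text{for }1\le k\le S.
\]
The next lemma says that an interval with many slow levels and no median pushes energy beyond its upper end.

\begin{lem}\label{l:push}
Let $j\le T$, and let $I=(\alpha,\alpha+\ell)$ satisfy $\alpha\ge1/2$, $\ell\ge1/S$ and $I\cap\sM_j=\emptyset$. Let $\sG\subset(\alpha,\alpha+\ell/2)$ be a measurable set of levels that are slow at $j$. Suppose that $|\sG|\ge\ell/4$ and that $\psi_j\ge-T$ on $\sG$. Then there is $t\in\sG$ with
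\[
\psi_{j+S}\big(\alpha+(1+\delta/2)\ell\big)\ge\psi_j(t)-S.
\]
\end{lem}

\begin{proof}
Put $\alpha^+:=\alpha+(1+\delta/2)\ell$. Suppose, to the contrary, that
\begin{equation}\label{e:nopush}
\psi_{j+S}(\alpha^+)<\psi_j(t)-S\quad\text{for all }t\in\sG.
\end{equation}
Partition $\sG$ according to the integer part of $\psi_j$. List the non-empty classes from left to right as $\sG_1,\dots,\sG_P$. Then $P\le6\lambda T$. Put $g_p:=|\sG_p|$, and choose $a_p\in\sG_p$ such that $\sG_p$ contains a point $\ge a_p+g_p/2$. Put $a_p:=\alpha^+$ for $p>P$. For $p\le P$ we then have
\begin{equation}\label{e:class}
a_{p+1}\ge a_p+g_p/2,\qquad\psi_j(a_p+g_p/2)\ge\psi_j(a_p)-1.
\end{equation}
Moreover, for $p\le P$,
\begin{equation}\label{e:future}
\psi_{j+k}(a_{p+l})\le\psi_j(a_p)-Q\quad\text{if }1\le k\le S\text{ and }l\ge l_k.
\end{equation}
Indeed, if $p+l\le P$, then $a_{p+l}$ is slow and $\psi_j(a_{p+l})\le\psi_j(a_p)-l+1$. If $p+l>P$, we use \eqref{e:nopush}.

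We now select a class that is not much shorter than the classes following it. For each $l\ge1$ we have $\sum_{p\le P}(a_{p+l}-a_p)\le2l\ell$. So the classes with $a_{p+l}-a_p>64\,l^3g_p$ for some $l$ have total measure at most $\sum_l\ell/(32\,l^2)<\ell/16$. The classes with $g_p<\ell/(16P)$ have total measure at most $\ell/16$. Since $|\sG|\ge\ell/4$, there is $p\le P$ with
\begin{equation}\label{e:good}
g_p\ge\frac\ell{16P}\qquad\text{and}\qquad a_{p+l}-a_p\le64\,l^3g_p\quad\text{for all }l\ge1.
\end{equation}
Put $t:=a_p$ and $s:=a_{p+l_{k_0}}-a_p$. By \eqref{e:class}, \eqref{e:good} and \eqref{e:S},
\begin{equation}\label{e:s}
\sigma s\le g_p/2\le s,\qquad s\ge(192\lambda TS)^{-1}\ge2^{-\gamma S/4}.
\end{equation}

We check the hypotheses of Proposition \ref{p:key} with $i=j$. By \eqref{e:case} and \eqref{e:s}, $t_*s\ge2^{-\gamma n/4}\ge2^{-\gamma(n-j)/2}$. If $p+l_{k_0}\le P$, then $(t,t+s)\subset I$. Otherwise $t+s=\alpha^+$ and $s\ge\ell/2$, so $t+(1-\delta)s\le\alpha+\ell$. In both cases \eqref{e:free} holds.

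For \eqref{e:top}, it suffices to show that $\psi_{j+k}(t+\tau_ks)\le\psi_j(t)-Q$ for $1\le k\le n-j$.
\begin{itemize}
\item For $k\le k_0$, this is \eqref{e:future} with $l=l_{k_0}$.
\item For $k_0<k\le S$, we have $a_{p+l_k}-t\le128\,l_k^3s\le\tau_ks$ by \eqref{e:good} and \eqref{e:s}. So \eqref{e:future} applies again.
\item For $k>S$, we have $\tau_ks\ge2^{\gamma k/4}$ by \eqref{e:s}. Then \eqref{e:env} and \eqref{e:S} give $\psi_{j+k}(t+\tau_ks)\le-T-Q\le\psi_j(t)-Q$.
\end{itemize}
Since $t$ is slow at $j$, Proposition \ref{p:key} yields
\[
\psi_j(t+\sigma s)<\psi_{j+3}(t)-3L-1\le\psi_j(t)-1.
\]
This contradicts \eqref{e:class}, because $\sigma s\le g_p/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
We use the one-sided maximal inequality in the following form. Let $x_0\le\dots\le x_h$ be real numbers and $\beta>0$. Then
\begin{equation}\label{e:max}
\#\{j:x_{j+k}-x_j>\beta k\text{ for some }1\le k\le h-j\}\le(x_h-x_0)/\beta.
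\end{equation}
To see this, cover these indices from left to right by disjoint intervals $[j,j+k)$ of this kind.

\smallskip
\emph{Step 1: an interval on which $\psi$ is almost constant.} For $t\in[1/2,1]$ we have $0\le\psi_0(t)\le\psi_T(t)\le4\lambda T$. By \eqref{e:max}, for each such $t$, at least three quarters of the indices $0\le j<T/2$ satisfy
\begin{equation}\label{e:base}
\psi_{j+k}(t)\le\psi_j(t)+32\lambda k\quad\text{for }0\le k\le T/2.
\end{equation}
By Fubini's theorem, there is $j_0<T/2$ such that \eqref{e:base} holds with $j=j_0$ on three quarters of $[1/2,1]$. These levels are slow at $j_0$.

Divide $[1/2,1]$ into $4N+2$ cells of length $s_0$. In more than $2N$ cells, \eqref{e:base} holds on at least half of the cell. Each point of $\sM_{j_0}$ lies in at most two of the open intervals of length $2s_0$ having a cell as left half. So one of these intervals satisfies the hypotheses of Lemma \ref{l:push}. We obtain a level $t_0\in[1/2,1]$ that satisfies \eqref{e:base} with $j=j_0$, and
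\[
\psi_{j_0+S}(t_0+s_0)\ge\zeta-S,\qquad\text{where }\zeta:=\psi_{j_0}(t_0)\ge0.
\]

\smallskip
\emph{Step 2: growth of the interval.} Put $S_m:=4^mS$. We claim that
\begin{equation}\label{e:ind}
\psi_{j_0+S_m}(t_0+s_m)\ge\zeta-(m+1)S\quad\text{for }0\le m\le\kappa.
\end{equation}
The case $m=0$ is Step 1. Suppose that \eqref{e:ind} holds for some $m<\kappa$, and put $b:=t_0+s_m$. For $t\in[t_0,b]$, monotonicity, \eqref{e:base} for $t_0$, and \eqref{e:ind} give
\[
\psi_{j_0+3S_m}(t)-\psi_{j_0+S_m}(t)\le96\lambda S_m+(m+1)S\le97\lambda S_m.
\]
By \eqref{e:max}, each such $t$ is slow at no fewer than three quarters of the indices $j\in[j_0+S_m,j_0+2S_m)$.

Consider the disjoint intervals
\[
I_h:=(b-\xi^hs_m,\ b-\xi^{h+1}s_m),\qquad0\le h\le2N.
\]
Their lengths are at least $\eta s_0\ge1/S$. By averaging, there is $j$ in the above range with the following property: the proportion of levels in the left half of $I_h$ that are not slow at $j$, averaged over $h$, is at most $1/4$. So this proportion exceeds $1/2$ for at most $N$ values of $h$. At most $N$ of the intervals meet $\sM_j$. Also, $\psi_j\ge\zeta-(m+1)S\ge-T$ on $[t_0,b]$. Hence Lemma \ref{l:push} applies to some $I_h=(\alpha,\alpha+\ell)$.

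Since $(1+\delta/2)(1-\xi)\ge1+\xi$, we have
\[
\alpha+(1+\delta/2)\ell\ge b+\xi^{h+1}s_m\ge b+\eta s_m=t_0+s_{m+1}.
\]
Therefore $\psi_{j+S}(t_0+s_{m+1})\ge\zeta-(m+2)S$. As $j+S\le j_0+S_{m+1}$, this proves \eqref{e:ind} for $m+1$.

\smallskip
Take $m=\kappa$ in \eqref{e:ind}. Since $j_0+S_\kappa\le T$ and $s_\kappa\ge2$, we get $\psi_T(2)\ge-(\kappa+1)S\ge-T$. But \eqref{e:env} gives $\psi_T(2)\le-2\lambda T$. So \eqref{e:case} is impossible, and the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:EHR} and \ref{l:CP}, it remains to prove that $\CP+\CT$ implies \CHR. Let $m>0$ and $u\in\sH(x,R)$. We may assume that $r/R$ is small, since otherwise the set in \eqref{e:CHR} is empty for $a=0$ and large $C$.

Consider the balls $B(x,(2A)^lr)$, where $l\ge0$ and $(2A)^{l+1}r\le R$. Choose a median of $u$ in each. Choose $a\in[-1,1]$ such that at least half of these medians are $\le a$ and at least half are $\ge a$. Let $B_0\subset\dots\subset B_n$ be the balls whose median is $\le a$. Then $u-a$ satisfies \eqref{e:standing}, and $n\ge\frac12\log_{2A}(R/r)-2$.

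Put $\lambda:=\lceil4m\log_2(2A)\rceil$, so that $2^{-\lambda n}\le C(r/R)^{2m}$. Let $t>0$. Apply Lemma \ref{l:median} to $u-a$ in $B_0$, with $\chi(\xi)=(\xi/t-1)_+\wedge1$. Together with \eqref{e:nu} and Proposition \ref{p:decay}, it gives
\[
\Cp\big(B(x,r)\cap\{u-a\ge2t\},B(x,R)\big)\le2C_Pt^{-2}E_1(t)\le Ct^{-q-2}(r/R)^{2m}\sE_{B(x,R)}(u).
\]
The same argument applies to $a-u$, using the balls whose median is $\ge a$. Taking $t=(r/R)^\theta$ with $\theta:=m/(q+2)$, we obtain \eqref{e:CHR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
Assume that $\|u\|_\infty=1$. For $\vp\in\sF\cap C_c(B)$ with $0\le\vp\le1$, we have
\[
\Delta u\,\Delta(\vp^2u)\ge\tfrac12(\vp(y)\vee\vp(z))^2|\Delta u|^2-2|\Delta\vp|^2,
\]
and similarly for $\Gamma$. Use $\sE(u,\vp^2u)=0$, and let $\vp$ approximate the minimizer for $\Cp(\frac12B,B)$. By Fatou's lemma,
\[
\sE_{\frac12B}(u)\le4\Cp(\tfrac12B,B).
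\]

Put $m:=d_0+d_1+1/\eps$, and let $C,\theta$ be given by \CHR. For $x\in\frac14B$, the function $u$ agrees on $B(x,R/4)$ with an element of $\sH(x,R/4)$. Note also that $\lambda_1(B)\mu(F)\le\Cp(F,B)$ for all $F\subset B$. So for $r\le R/4$ there are numbers $a(x,r)$ such that the sets
\[
F(x,r):=B(x,r)\cap\{|u-a(x,r)|>C(r/R)^\theta\}
\]
satisfy
\begin{equation}\label{e:F}
\mu(F(x,r))\le C(r/R)^m\,\Cp(\tfrac12B,B)/\lambda_1(B).
\end{equation}

Let $r\le2cK^{-\eps}R$ with $c$ small. By \eqref{e:mass}, the right side of \eqref{e:F} is then less than $\frac12V(y,r/4)$ for every $y\in\frac14B$. Suppose that $x,y\in\frac14B$, $d(x,y)\le r/2$ and $r/2\le r'\le r$. Then $B(y,r/4)$ lies in $B(x,r)\cap B(y,r')$ and is not covered by $F(x,r)\cup F(y,r')$. Hence
\[
|a(x,r)-a(y,r')|\le2C(r/R)^\theta.
\]
It follows that $\bar u(x):=\lim_{r\to0}a(x,r)$ exists, that $|\bar u(x)-a(x,r)|\le C(r/R)^\theta$, and that $\bar u$ satisfies \eqref{e:point}.

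Finally, cover $\frac14B$ by $C(R/r)^{d_1}$ balls $B(z,r/2)$ with $z\in\frac14B$. Outside $\bigcup_zF(z,r)$ we have $|u-\bar u|\le C(r/R)^\theta$ on $\frac14B$. By \eqref{e:F}, the measure of this union is $O(r^{m-d_1})$ as $r\to0$. So $u=\bar u$ a.e.\ on $\frac14B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:DGN}]
By Theorem \ref{t:main}, $\sE$ satisfies \CP\ and \CT. Hence so does $\tilde\sE$. By \VD, \eqref{e:mass} holds for $\tilde\sE$ with $d_0=d_2$ and $K=C\Lambda^2(1+K(B))$. Both assertions now follow from Theorem \ref{t:point} with $\eps=1$.
\end{proof}

\section{Examples}\label{s:ex}

We first note that the usual Poincar\'e and cutoff Sobolev inequalities imply \CP, without any assumption on volumes. Put
\[
\hat\Gamma(\vp)(dy):=\Gamma(\vp,\vp)(dy)+\int_M|\Delta\vp(y,z)|^2J(dy,dz).
\]

\begin{lem}\label{l:PI}
Let $A\ge2$ and $C>0$. Suppose that for each ball $B$ of radius less than $R_0/A$ there are $\phi_B>0$ and $\vp\in\sF^{2B}$, with $0\le\vp\le1$ and $\vp=1$ on $B$, such that for all bounded $g\in\sF'$,
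\[
\inf_{c\in\R}\int_{2B}(g-c)^2d\mu\le C\phi_B\,\sE_{AB}(g),\qquad
\int_{2B}g^2\,d\hat\Gamma(\vp)\le C\sE_{AB}(g)+\frac C{\phi_B}\int_{2B}g^2d\mu.
\]
Then \CP\ holds.
\end{lem}

\begin{proof}
Given $f$, let $c$ attain the first infimum, and put $g:=f-c$. Then $2|g|\vp\ge1$ on one of the sets $B\cap\{f=0\}$ and $B\cap\{f=1\}$. Moreover,
\[
\sE(|g|\vp)\le2\sE_{2B}(g)+2\int_{2B}g^2\,d\hat\Gamma(\vp)\le C\sE_{AB}(f).\qedhere
\]
\end{proof}

Let $\omega$ be a weight on $\R^d$ with $\omega,1/\omega\in L^1_{\rm loc}$. Let $\mathbf a$ be a measurable symmetric matrix field with $\omega I\le\mathbf a\le\Lambda\omega I$. Let $(\sE,\sF)$ be the closure of $\int\mathbf a\nabla f\cdot\nabla g\,dx$ on $C_c^\infty(\R^d)$ in $L^2(\omega\,dx)$. Solutions of $\operatorname{div}(\mathbf a\nabla u)=0$ are understood to be locally in $\sF$.

\begin{thm}\label{t:weight}
Suppose that there are $C_1,A_1\ge1$ such that, for all balls $B=B(x,r)$ and all smooth $f$,
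\begin{equation}\label{e:wPI}
\inf_{c\in\R}\int_B(f-c)^2\omega\,dx\le C_1r^2\int_{A_1B}|\nabla f|^2\omega\,dx.
\end{equation}
Then every locally bounded solution of $\operatorname{div}(\mathbf a\nabla u)=0$ in an open set is locally H\"older continuous. The exponent depends only on $d$, $C_1$, $A_1$ and $\Lambda$.
\end{thm}

\begin{proof}
The form is strongly local, so \CT\ is void. Lemma \ref{l:PI} applies with smooth cutoff functions and $\phi_B=r^2$. So \CP\ holds.

Let $B$ be a ball. Applying \eqref{e:wPI} on $2B$ to $f\in\sF^B$, and using $\mu(2B\setminus B)>0$, we see that $\lambda_1(B)>0$. By the Cauchy--Schwarz inequality, $V(y,r)\ge cr^{2d}/\int_{2B}\omega^{-1}dx$ whenever $B(y,r)\subset2B$. So \eqref{e:mass} holds with $d_0=2d$ and some finite $K$. Apply Theorem \ref{t:point} with $\eps=1$, after setting $u=0$ outside $B$.
\end{proof}

\begin{example}\label{x:unimodal}
Let $\omega(x)=\prod_{i=1}^dW_i(x_i)$, where each $W_i$ is positive, locally integrable and unimodal. Let $I$ be a bounded interval, and let $t_0$ be the point of $\bar I$ nearest to the mode of $W_i$. For $t\in I$ we have $W_i\ge W_i(t)$ between $t_0$ and $t$. Hence
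\[
(f(t)-f(t_0))^2W_i(t)\le|I|\int_I(f')^2W_i.
\]
This gives a Poincar\'e inequality on $I$ with constant $|I|^2$, and \eqref{e:wPI} follows by tensorization. So Theorem \ref{t:weight} applies, with an exponent that depends only on $d$ and $\Lambda$. Such weights need not be doubling; one may take $W_1(t)=|t|^{-1}\log^{-2}(1/|t|)$ near $0$.
\end{example}

\begin{example}
Let $M=\{x\in\R^d:x_d\ge0\}$ and $\alpha\in(0,2)$. Let $W$ be positive and non-decreasing on $(0,\infty)$, with $W(t)\ge t^p$ for small $t$ and some $p$. No scaling condition is imposed. Let $\mu(dx)=W(x_d)\,dx$, and let $(\sE,\sF)$ be the closure, on compactly supported Lipschitz functions, of a pure jump form whose kernel is comparable to
\[
W(y_d\wedge z_d)\,|y-z|^{-d-\alpha}.
\]
Given $B=B(x,r)$, put $B':=B(x+4re_d,r)$. Then $z_d\ge y_d$ for $y\in2B$ and $z\in B'$. If $c$ is the Lebesgue mean of $g$ over $B'$, Jensen's inequality gives
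\[
\int_{2B}(g-c)^2d\mu\le Cr^\alpha\sE_{5B}(g).
\]
In particular, $\lambda_1(B)\ge C^{-1}r^{-\alpha}$.

The kernel is at most $CW(y_d)|y-z|^{-d-\alpha}$. Hence $\hat\Gamma(\vp)\le Cr^{-\alpha}\mu$ for a Lipschitz cutoff function $\vp$, and $J_{B(x,R)}\le CR^{-\alpha}\mu$ on $B$ when $R\ge2r$. So \CP\ and \CT\ hold. Since $V(y,r)\ge cr^{d+p}$ for small $r$, Theorem \ref{t:point} shows that harmonic functions are H\"older continuous up to the boundary $\{x_d=0\}$.
\end{example}

\begin{thm}\label{t:graph}
Let $G$ be an infinite connected graph of bounded degree that satisfies \MD. Suppose that there are $C,\theta_0>0$ such that
\begin{equation}\label{e:graph}
|u(x)-u(y)|\le C(d(x,y)/R)^{\theta_0}\|u\|_\infty
\end{equation}
whenever $R\ge1$ and $u$ is harmonic in $B(x,R)$ for the simple random walk. Let $\Lambda\ge1$ and $\eps\in(0,1)$. Then there are $C',\theta>0$ such that, for all conductances with values in $[1,\Lambda]$ and all $u$ harmonic for them in $B(x,R)$,
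\[
|u(x)-u(y)|\le C'(d(x,y)/R)^\theta\|u\|_\infty\quad\text{if }d(x,y)\le R^{1-\eps}.
\]
In particular, for such conductances, every harmonic function on $G$ of growth $o(R^\theta)$ is constant.
\end{thm}

\begin{proof}
We may assume that $\theta_0\le1$. Replace each edge by a unit interval, let $\mu$ be the length measure, and let $\sE(f)=\int(f')^2d\mu$. This space satisfies \MD, and harmonic functions are linear along edges.

Let $u$ be harmonic in $B(x,R)$ with $|u|\le1$. Its slopes in $B(x,R/2)$ are at most $C/R$ if $R\le10$. By \eqref{e:graph}, they are at most $CR^{-\theta_0}$ if $R>10$. Together with \eqref{e:graph}, this gives \EHR\ with $R_0=\infty$. By Theorem \ref{t:main}, the form with the new conductances satisfies \CP.

Let $B$ be a ball of radius $R\ge1$. Then $\mu(B)\le CR^{d_1}$ and $\Cp(\frac12B,B)\le C\mu(B)$. Every point of $B$ is within distance $2R$ of $B^c$, so $\lambda_1(B)\ge(2R\mu(B))^{-1}$. Also $V(y,r)\ge r$. Thus \eqref{e:mass} holds with $d_0=1$ and $K=CR^{2d_1}$. Theorem \ref{t:point}, with $\eps/(4d_1)$ in place of $\eps$, gives the estimate for large $R$. For bounded $R$ it is trivial. For the last assertion, set $u=0$ outside $B(x,R+1)$ and let $R\to\infty$.
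\end{proof}

We end by showing that some control of long jumps is needed in Corollary \ref{c:DGN}.

\begin{example}\label{x:poisson}
On $\R^d$ with Lebesgue measure, let $\Gamma=0$ and $J(dy,dz)=k(y-z)\,dy\,dz$, where $k$ is the standard Gaussian density. A function that is harmonic in a ball equals $k*u$ there. So \EHR\ holds with $R_0=1$. Also $\lambda_1(B)>0$ for every ball.

Now double $J$ on $\mathbb H\times\mathbb H$, where $\mathbb H:=\{x_1>0\}$. Let $u$ be harmonic for the new form in $B(0,\rho)$ and equal to $\mathbf 1_{\mathbb H}$ outside this ball. By the mean value property, as $\rho\to0$ we have, uniformly on $B(0,\rho)$,
\[
u=\tfrac23+o(1)\text{ on }\mathbb H,\qquad u=\tfrac12+o(1)\text{ on }\mathbb H^c.
\]
So $u$ has no continuous version when $\rho$ is small.
\end{example}

\end{document}
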